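\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{eje}[teo]{Example}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\Hi}{\mathcal H}
\newcommand{\FF}{\mathfrak F}
\newcommand{\R}{\mathbb R}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dom}{\operatorname{Dom}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf Thermal Supersymmetry in Conformal Field Theory:\\ Existence and classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
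\noindent Graded KMS--functionals of infinitely extended systems are necessarily unbounded, and the known examples in chiral field theory derive from free fields. We show that for arbitrary graded--local conformal nets such functionals are supplied by the Ramond sectors. Every finite rank operator on the lowest energy space of a Ramond representation which preserves the grading defines a locally normal graded KMS--functional on the line, whose local norms grow at most exponentially. If the even subnet is completely rational and has convergent characters, there are no other functionals of this growth. In a superconformal net every Ramond ground state yields a normalized supersymmetric KMS--functional. In the rational case, under the usual domain condition on the super--derivation, the existence of a Ramond ground state is also necessary.
\end{abstract}

\section{Introduction}

Supersymmetry and thermal equilibrium are hard to reconcile. Homogeneous KMS--states are never supersymmetric \cite{BuOj}. The graded KMS--functionals which replace them in the cocycle formulae of \cite{Ka,JLO} cannot be bounded on an infinitely extended system \cite{BuLo}. Buchholz and Grundling \cite{BG} showed that the free chiral field nevertheless carries such a functional. Its norm on the algebra of an interval $J$ is at most $\exp(C|J|^2)$, and this suffices to define a cyclic cocycle. They expected local boundedness to be a general phenomenon, and they raised the question of local normality.

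Hillier \cite{Hi1} proved local normality for free fields. By restriction he obtained functionals on certain subnets, among them the super--Virasoro nets with $c\ge3/2$, and he extended the construction of the cocycle \cite{Hi2}. He also asked for a classification, in analogy with the theorem of Camassa, Longo, Tanimoto and Weiner that a completely rational net has exactly one KMS--state \cite{CLTW}, but regarded this as out of reach. Even for ungraded completely rational nets, existence and uniqueness of unbounded KMS--functionals were left open in \cite{Hi1}.

In this article we prove existence and local normality for general conformal nets, and give the classification for rational ones. The guiding picture is simple. A KMS--functional on the line describes a cylinder whose circumference is the inverse temperature. Viewed from its ends, this cylinder is the history of the same theory on a circle, and the graded KMS--condition places that theory in the Ramond sector. So the functionals ought to be labelled by matrix elements between Ramond vectors of lowest energy. For pointlike fields and trivial grading this is the familiar interpretation of linear functionals on Zhu's algebra \cite{Zhu,GG}.

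To realize the picture for bounded operators we use the representation of the semigroup of annuli and the insertions along arcs due to Henriques and Tener \cite{HT1,HT2,HT3}. We add an estimate which is uniform in the length of the arc, and we derive the KMS--condition by moving a pair of charges to infinity.

The converse is the harder part. The uniqueness proof in \cite{CLTW} rests on the modular theory of the given state, which is unavailable for an unbounded functional without positivity. Instead we tensor the unknown functional with the geometric KMS--state and exchange the two factors over a long interval, using the soliton of Longo and Xu \cite{LX}. The KMS--condition for the exchanging unitary transfers estimates from the known state to the unknown functional.

The results are stated in Sects.~3--5, after the framework has been fixed in Sect.~2. Sect.~3 introduces the insertions, Sect.~4 contains the existence and classification theorems, and Sect.~5 deals with supersymmetry. The proofs are collected in the appendix.

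\section{The setting}

Let $\F$ be a graded--local, diffeomorphism covariant net in the sense of \cite{CKL,CHL}. It lives on $S=\R\cup\{\infty\}$, which is identified with the unit circle by the Cayley transform whenever Fourier modes are used. We write $\Omega$ for the vacuum vector, $\omega$ for the vacuum state, $\gamma$ for the grading and $c$ for the central charge. The even subnet is $\B$, with vacuum space $\Hi_0$. The case $\gamma=\id$, $\F=\B$ is allowed. The complement of an interval $I$ is $I'$. A diffeomorphism $g$ acts on local operators by $g(x)=U(g)xU(g)^*$, and this depends only on the restriction of $g$ to a neighbourhood of the localization interval.

By diffeomorphism covariance, the map $s\mapsto u=e^{2\pi s}$ identifies the net on the line and its translations with the net on the half line $u>0$ and its dilations \cite{CLTW}. We work in the second picture but label intervals by $s$. Thus $\F(a,b)$ belongs to the arc $e^{2\pi a}<u<e^{2\pi b}$, and $\alpha_t$ is the dilation by $e^{2\pi t}$. Put $\FF=\bigcup_{a<b}\F(a,b)$. By the Bisognano--Wichmann property, $\omega$ is a KMS--state for $\alpha$ at inverse temperature $1$. This is the geometric KMS--state. Other temperatures are obtained by scaling.

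A \emph{sector} is an irreducible locally normal representation $\lambda$ of $\B$ on a space $\Hi_\lambda$, taken up to equivalence; $0$ is the vacuum sector. It is diffeomorphism covariant, localized diffeomorphisms being implemented by $\lambda(U(g))$ \cite{DFK}. The operator $L_0$ is positive \cite{We}, and $e^{2\pi iL_0}$ is a scalar. Let $h_\lambda$ be the lowest eigenvalue of $L_0$, let $V_\lambda$ be its eigenspace, and let $P_\lambda$ be the projection onto $V_\lambda$. We put $H=2\pi L_0$. A \emph{finite energy vector} is a finite sum of eigenvectors of $H$.

For $\gamma\ne\id$ we recall the following from \cite{CKL}. The local algebras contain odd unitaries, and these define a sector $\sigma$ of dimension one. Each sector $\lambda$ induces a graded representation $\Pi_\lambda$ of $\F$ on $\Hi_\lambda\oplus\Hi_{\sigma\lambda}$, and exchanging the summands gives $\Pi_{\sigma\lambda}$. It is defined on the intervals of the universal cover of $S$, and one turn changes it by $\gamma^\nu$, where $\nu\in\{0,1\}$. The sector is of \emph{Neveu--Schwarz} type if $\nu=0$ and of \emph{Ramond} type if $\nu=1$. In the Ramond case $e^{2\pi iL_0}$ is a scalar on the whole space. We fix a lift of the half line, so that $\Pi_\lambda$ is defined on $\FF$.

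\begin{defi}
A sector $\lambda$ is \emph{admissible} if it is of Ramond type and $h_\lambda\le h_{\sigma\lambda}$. If $\gamma=\id$, every sector is regarded as Ramond and admissible, and $\Pi_\lambda=\lambda$.
\end{defi}

\section{On Annuli and Local Insertions}

A \emph{curve} is a smooth embedding $\Gamma$ of $S$ into the Riemann sphere. Its interior is the component on its left, and $\Gamma\le\Gamma'$ means inclusion of interiors. Thus $S$ itself is a curve whose interior is the upper half plane. Let $O_a$ be the circle $|u|=e^{2\pi a}$ with its standard parametrization. We write $T(\sum a_nz^{n+1}\partial_z)=\sum a_nL_n$.

We rely on the following result of Henriques and Tener. The norm bound in it comes from the energy inequality of \cite{FH}.

\begin{teo}[\cite{HT1,HT2}]\label{HT}
If $\Gamma\le\Gamma'$, there is a \emph{framing}, that is, a smooth increasing family of curves $\Gamma_s$, $0\le s\le1$, from $\Gamma$ to $\Gamma'$. Let $X_s$ be its velocity, pulled back to a complex vector field on $S$. In every locally normal representation of $\B$ the equation $\partial_sA_s=-T(X_s)A_s$, $A_0=1$, is solved by an evolution system of bounded operators which preserve the smooth vectors of $L_0$, and
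\[
\|A_1\|\le\exp\Big(C\int_0^1\|X_s\|_{C^2}\,ds\Big),
\]
with $C$ depending only on $c$. The operator $A(\Gamma',\Gamma)=A_1$ depends only on the conformal class of the parametrized annulus, up to a power of $e^{2\pi iL_0}$ and a nonzero factor which is the same in all representations. With the same ambiguity, it is multiplicative under gluing, its adjoint belongs to the reflected annulus, $A(S,g)=U(g)$ for diffeomorphisms $g$, and $A(O_b,O_a)=e^{-(b-a)H}$.
\end{teo}

Throughout this section $\pi$ is either a sector, acting on even operators only, or a Ramond representation $\Pi_\lambda$. In both cases $e^{2\pi iL_0}$ is a scalar. We write $\doteq$ for equality up to the ambiguity in Theorem~\ref{HT}. So the modulus of the suppressed scalar does not depend on the representation.

The first proposition describes a round annulus with a local operator inserted along a radius. Such insertions were introduced in \cite{HT3}. What matters here is that $C$ does not depend on $a$ and $b$.

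\begin{pro}\label{Z}
There are constants $C$ and $d\geq 2$, depending only on $c$, and normal linear maps $x\mapsto Z_{a,b}(x)$ from $\F(a+d,b-d)$ to the bounded operators on the space of $\pi$, which preserve the degree and satisfy:
\begin{itemize}
\item[(i)] $\|Z_{a,b}(x)\|\le C\|x\|$ and $Z_{a,b}(1)=e^{-(b-a)H}$.
\item[(ii)] $Z_{a+t,b+t}(\alpha_tx)=Z_{a,b}(x)$, and $Z_{a',b'}(x)=e^{-(b'-b)H}Z_{a,b}(x)e^{-(a-a')H}$ for $a'\le a$, $b'\ge b$.
\item[(iii)] $Z_{a,e}(yx)=Z_{b,e}(y)Z_{a,b}(x)$ for $x\in\F(a+d,b-d)$ and $y\in\F(b+d,e-d)$.
\end{itemize}
\end{pro}

By (ii) we obtain a form on finite energy vectors,
\[
\ip u{Z(x)v}:=\ip{e^{bH}u}{Z_{a,b}(x)e^{-aH}v},
\]
which does not depend on $a,b$. It satisfies $Z(1)=1$ and $Z(\alpha_tx)=e^{tH}Z(x)e^{-tH}$. Let $u,v$ have $H$--eigenvalue $E$, and let $Q_m$ be the eigenprojections of $H$. For large $t$, (ii) and (iii) give
\begin{equation}\label{two}
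\ip u{Z(\alpha_t(y)x)v}=\sum_m e^{t(E-m)}\ip u{Z(y)Q_mZ(x)v},
\end{equation}
and the terms with $m\ge m_0$ sum to $O(e^{t(E-m_0)})$.

\begin{pro}\label{indep}
Let $\lambda$ range over finitely many inequivalent sectors. For each $\lambda$ let $u_{\lambda i}\in\Hi_\lambda$ be finitely many linearly independent finite energy vectors, and let $v_{\lambda i}\in\Hi_\lambda$ be finite energy vectors. If $\sum_{\lambda,i}\ip{u_{\lambda i}}{Z(x)v_{\lambda i}}=0$ for all $x\in\B(a,b)$, where $a<b$, then all $v_{\lambda i}$ vanish. For Ramond sectors the same holds with $v_{\lambda i}$ in the space of $\Pi_\lambda$ and $x\in\F(a,b)$.
\end{pro}

Next we relate these insertions to the geometric state. Fix the intervals $E_1=(-d-2,-d-1)$ and $E_2=(d+1,d+2)$. Let $g_L$ be a diffeomorphism of the line which is the translation by $-L$ on $(-\infty,-1]$ and by $L$ on $[1,\infty)$. Given a sector $\lambda$, let $\psi_j:\Hi_0\to\Hi_\lambda$ be bounded operators with $\psi_jy=\lambda(y)\psi_j$ for $y\in\B(E_j')$. By Haag duality $\psi_2^*\psi_1\in\B(-d-2,d+2)$. This operator carries the charge $\lambda$ from $E_1$ to $E_2$.

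\begin{pro}\label{ends}
There are vectors $\xi_j\in\Hi_0$, cyclic for $\B(E_j)$, bounded operators $A_j$ on $\Hi_\lambda$ with $P_\lambda A_j\Hi_\lambda=V_\lambda$, and phases $\kappa_L$, such that
\[
\omega\big(x\,g_L(\psi_2^*\psi_1)\big)=\kappa_L\,\ip{A_2\psi_2\xi_2}{Z_{-L,L}(x)\,A_1\psi_1\xi_1}
\]
for all $\psi_1,\psi_2$ as above and all $x\in\B(-L+d,L-d)$. In the vacuum sector $\kappa_L=1$ and $A_j\xi_j=\Omega$.
\end{pro}

\section{Graded KMS--functionals}

\begin{defi}\label{def}
$\K(\F)$ is the space of linear functionals $\varphi$ on $\FF$ with the following properties.
\begin{itemize}
\item[(i)] $\varphi$ is normal on each local algebra, and $\|\varphi|_{\F(-T,T)}\|\le Ce^{kT}$ for some $C,k\geq0$.
\item[(ii)] For $x,y\in\FF$ there is a continuous function $F_{x,y}$ on the strip $\R+i[0,1]$, holomorphic in its interior, with $F_{x,y}(t)=\varphi(x\alpha_t(y))$ and $F_{x,y}(t+i)=\varphi(\alpha_t(y)\gamma(x))$.
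\item[(iii)] Each $F_{x,y}$ is polynomially bounded.
\end{itemize}
\end{defi}

Conditions (ii) and (iii) are those of \cite{BG}. They imply that $\varphi$ is invariant under $\alpha$ and $\gamma$ \cite[Prop.~5.3]{BG}. In (i) we ask for exponential growth, where \cite{BG,Hi1} have a Gaussian bound. The next theorem shows that the stronger bound is available in complete generality. It requires neither rationality nor a free field realization.

\begin{teo}\label{exist}
Let $\F$ be any graded--local conformal net, $\lambda$ an admissible sector and $K$ a finite rank operator on $V_\lambda$. Then
\[
\varphi_K(x):=\Tr\big(KZ(x)\big),\qquad x\in\FF,
\]
belongs to $\K(\F)$. Its functions $F_{x,y}$ are bounded, $\varphi_K(1)=\Tr K$, and
\[
\|\varphi_K|_{\F(a,b)}\|\le C\,\|K\|_1\,e^{2\pi h_\lambda(b-a+2d)} .
\]
A finite sum $\sum_\lambda\varphi_{K_\lambda}$ over inequivalent admissible sectors vanishes only if all $K_\lambda$ do.
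\end{teo}

For the converse we assume:
\begin{itemize}
\item[(R)] $\B$ is completely rational \cite{KLM}, and $e^{-tL_0}$ is of trace class in every sector for all $t>0$.
\end{itemize}
The trace class condition is automatic in the vacuum sector \cite{HT4}. Condition (R) holds for the net of every simple unitary strongly rational vertex operator algebra \cite{OAI,Zhu}.

\begin{teo}\label{class}
Assume {\rm(R)}. Then $(K_\lambda)\mapsto\sum_\lambda\varphi_{K_\lambda}$ is a linear isomorphism
\[
\bigoplus_{\lambda\ \mathrm{admissible}}\operatorname{End}(V_\lambda)\;\cong\;\K(\F).
\]
In particular $\dim\K(\F)=\sum_\lambda(\dim V_\lambda)^2$, summed over the admissible sectors, is finite.
\end{teo}

\begin{eje}
(i) If $\B$ is completely rational, its braiding is non--degenerate \cite{KLM}, so some sector is of Ramond type \cite{CKL}. Hence $\K(\F)$ always contains a functional with $\varphi(1)=1$.

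(ii) A local net satisfying (R) has KMS--functionals in $\K(\B)$ other than the multiples of $\omega$ exactly when it has a nontrivial sector. So the uniqueness theorem of \cite{CLTW} survives the loss of positivity only for holomorphic nets. For $SU(2)$ at level $\ell$ the dimension of $\K(\B)$ is $\sum_{n=1}^{\ell+1}n^2$.

(iii) For one real free fermion the only Ramond sector has $h=1/16$ and $\dim V=1$. So $\K(\F)$ is one--dimensional. The uniqueness statement in \cite{Hi1} assumes that the functional is quasifree.
\end{eje}

\section{Supersymmetry and the JLO--cocycle}

Now let $\F$ be superconformal, that is, let it contain the super--Virasoro net with the same stress tensor \cite{CKL,CHL}. Its supercurrent $G(f)$ is smeared with densities of weight $-1/2$. In a Ramond representation the supercurrent has odd modes $G_n$, $n\in\mathbb Z$, which preserve the smooth vectors and satisfy
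\[
G_n^*=G_{-n},\qquad [L_m,G_n]=(m/2-n)G_{m+n},\qquad G_0^2=L_0-c/24 .
\]
Thus $L_0\ge c/24$, and a vector attaining this bound is a \emph{Ramond ground state}.

Let $f_0=(2\pi u\,\partial_u)^{1/2}$ be the square root of the generator of $\alpha$. In the coordinate $s$ it is the constant $1$. For $x\in\F(I)$ choose a real $f$ with compact support in the half line and $f=f_0$ near $\bar I$. The super--derivation is
\[
\delta(x)=G(f)x-\gamma(x)G(f),
\]
and $\dom\delta$ consists of the local $x$ for which this form is bounded. A functional is \emph{supersymmetric} if it vanishes on $\delta(\dom\delta)$.

\begin{teo}\label{susy}
\begin{itemize}
\item[(i)] In any superconformal net, a Ramond sector with $h_\lambda=c/24$ is admissible, and all its functionals $\varphi_K$ are supersymmetric.
\item[(ii)] Assume {\rm(R)}, and suppose that $\dom\delta\cap\F(I)$ is $\sigma$--weakly dense in $\F(I)$ for some $I$. If $\varphi=\sum_\lambda\varphi_{K_\lambda}\in\K(\F)$ is supersymmetric, then
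\[
\varphi(1)=\sum_{h_\lambda=c/24}\Tr K_\lambda .
\]
So a normalized supersymmetric functional in $\K(\F)$ exists if and only if $\F$ has a Ramond ground state.
\end{itemize}
\end{teo}

The density assumption is part of the definition of a super--derivation in \cite{Hi1}. For the super--Virasoro nets it is proved in \cite{CHKL}.

\begin{eje}
The super--Virasoro nets with $c=\frac32\big(1-\frac8{m(m+2)}\big)$, $m\ge3$, satisfy (R) \cite{CKL}. They have a Ramond ground state exactly for even $m$ \cite{FQS}. Hence $\K(\F)$ contains a normalized supersymmetric functional for even $m$, and none for odd $m$. For $c=7/10$ the space $\K(\F)$ is two--dimensional, with weights $3/80$ and $7/16$, and supersymmetry is broken in all its normalized elements.
\end{eje}

The space $\K(\F)$ and its supersymmetric part are stable under $\varphi\mapsto\overline{\varphi(\,\cdot^{\,*})}$. So every Ramond ground state gives a hermitian, normalized, locally normal supersymmetric KMS--functional. Whenever $\delta$ meets the domain requirements of \cite{Hi2} and $\delta^2$ generates $\alpha$, this is the input needed for the locally entire JLO--cocycle of \cite{BG,Hi2}.

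\section{Conclusions}

Local boundedness and local normality of graded KMS--functionals, found in \cite{BG,Hi1} by estimates specific to free fields, occur in every conformal net with an admissible sector. In rational theories these functionals form a finite dimensional space determined by the Ramond sectors. Supersymmetry at positive temperature on the line is then possible precisely when it is unbroken in the ground state on the circle.

The classification uses exponential growth in an essential way, and we have not excluded further functionals whose local norms grow faster. Nor have we computed the index pairing of the associated cocycles, which is the next step in the programme of \cite{Lo}.

\section{Appendix}

The letter $C$ denotes constants which may change from line to line.

\subsection*{Proof of Proposition~\ref{Z}}

We begin with two consequences of Theorem~\ref{HT}; compare \cite[Sect.~7]{HT2} and \cite[Sect.~4]{HT3}.

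\begin{lem}\label{loc}
\begin{itemize}
\item[(i)] Let $\Gamma\le\Gamma'$ coincide as parametrized curves near $\bar I$. For a suitable framing, $A(\Gamma',\Gamma)$ commutes with every bounded operator which intertwines $\B(I')$ in two representations. In particular it commutes with $\pi(\F(I))$, and in the vacuum sector it lies in $\B(I')$.
\item[(ii)] There is $\epsilon>0$ with the following property. Suppose that the interior of $\Gamma$ contains the disc $|u|<e^{2\pi a}/\epsilon$. Let $f$ be its Riemann map with $f(0)=0$, $f'(0)>0$, and put $F(z)=f^{-1}(e^{2\pi a}z)$. Then $A(\Gamma,O_a)\doteq U(g)R$ with $g=\Gamma^{-1}\circ f$. Here $R$ maps the finite energy vectors bijectively onto themselves, acts as a scalar on each $V_\lambda$, and fixes $\Omega$. Its norm is bounded in terms of $c$ and a lower bound for $F'(0)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Each curve of a framing separates the interior of $\Gamma$ from the exterior of $\Gamma'$, so it contains the common arc. Reparametrize these curves so that they are constant near $\bar I$, and append an isotopy supported in $I'$ to restore the parametrization of $\Gamma'$. Now every $X_s$ is supported in $I'$. An intertwiner for $\B(I')$ intertwines the operators $T(X_s)$, hence also the solutions of the evolution equation.

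(ii) $F$ is univalent and bounded by $1$ on $|z|<1/\epsilon$. By the Schwarz lemma and the distortion theorem, $F'(0)\le\epsilon$ and $F(z)=F'(0)(z+O(\epsilon))$ for $|z|\le2$. For small $\epsilon$ the maps $(1-s)F+s\,\id$ therefore form a framing from $F$ to the unit circle. Let $R$ be its operator. The velocity $(z-F)/((1-s)F'+s)$ is holomorphic on the disc and vanishes at $0$, so $T(X_s)$ involves only the $L_n$ with $n\ge0$. This gives the algebraic assertions. The $C^2$--norm of the velocity is bounded in terms of $1/F'(0)$, which gives the bound.
\end{proof}

By reflection, (ii) also holds for $A(O_b,\Gamma)^*$ and the exterior of $\Gamma$. Put $\Omega_\Gamma=U(g)\Omega$. By M\"obius invariance its ray does not depend on the choice of the Riemann map. Define $\Omega^\Gamma$ in the same way from the exterior. Applying (ii) to a small circle inside $\Gamma$, respectively outside $\Gamma'$, we get
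\begin{equation}\label{vac}
A(\Gamma',\Gamma)\Omega_\Gamma\doteq\Omega_{\Gamma'},\qquad A(\Gamma',\Gamma)^*\Omega^{\Gamma'}\doteq\Omega^\Gamma,\qquad\Omega_S\doteq\Omega^S\doteq\Omega .
\end{equation}
Let $\Gamma_0\le\Gamma\le\Gamma'\le\Gamma_1$, where $\Gamma$ and $\Gamma'$ coincide near $\bar I$. By (i),
\begin{equation}\label{move}
A(\Gamma_1,\Gamma)\,\pi(x)\,A(\Gamma,\Gamma_0)\doteq A(\Gamma_1,\Gamma')\,\pi(x)\,A(\Gamma',\Gamma_0),\qquad x\in\F(I).
\end{equation}

\emph{Construction.} Fix an even smooth function $\chi$, supported in $(-\frac12,\frac12)$ and nonincreasing on $\R_+$, with $\chi(0)=\frac12$. Put $r=e^{2\pi(a+d/2)}$ and $r'=e^{-2\pi(b-d/2)}$. Let $\Gamma^+\ge S$ be the curve $u\mapsto u-ir\chi(u/r)$. Let $\Gamma^-\le S$ be the curve $w\mapsto w+ir'\chi(w/r')$ in the coordinate $w=-1/u$. Thus $\Gamma^+$ bulges out around $0$, and $\Gamma^-$ retreats from $\infty$.

Let $\Gamma_{a,b}$ be the curve with both modifications. It increases with $a$ and with $b$, and it coincides with $S$ near the arc $[a+d,b-d]$. We choose $d$ so large that $O_a\le\Gamma_{a,b}\le O_b$, with Lemma~\ref{loc}(ii) applicable on both sides. Define
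\[
Z_{a,b}(x)\doteq A(O_b,\Gamma_{a,b})\,\pi(x)\,A(\Gamma_{a,b},O_a),
\]
where the scalar is fixed by $Z_{a,b}(1)=e^{-(b-a)H}$.

It suffices to prove (ii) and (iii) of the proposition up to scalars, since these are then determined by putting $x=y=1$. Translation covariance follows because $\Gamma_{a+t,b+t}$ is the conjugate of $\Gamma_{a,b}$ by a dilation. The second formula in (ii) follows from (\ref{move}), applied to $\Gamma_{a',b}\le\Gamma_{a,b}$ and to $\Gamma_{a',b}\le\Gamma_{a',b'}$. For (iii) we have $\Gamma_{a,b}\le\Gamma_{a,e}\le\Gamma_{b,e}$. Move $x$ to the first curve and $y$ to the last, and cut the annulus between them along $O_b$.

\emph{The uniform bound.} Write $\Gamma=\Gamma_{a,b}$. By Lemma~\ref{loc}(ii),
\[
Z_{a,b}(x)=\zeta\,R_2^*\,U(g_2)^*\pi(x)U(g_1)\,R_1 .
\]
The curve $\Gamma$ passes within distance $r$ of $0$, so Koebe's theorem gives $F'(0)\ge e^{-\pi d}/4$, and likewise at $\infty$. Hence $\|R_j\|\le C$. The number $|\zeta|$ is the same in all representations. In the vacuum sector $1=|\zeta|\,|\ip{\Omega^\Gamma}{\Omega_\Gamma}|$. It remains to bound this overlap from below.

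Let $B_0=A(\Gamma^+,S)$ and $B_\infty=A(S,\Gamma^-)$ in the vacuum sector, with the linear framings. These framings have the same velocities as the linear framings from $\Gamma^-$ to $\Gamma$ and from $\Gamma$ to $\Gamma^+$, respectively. So $B_0\doteq A(\Gamma,\Gamma^-)$ and $B_\infty\doteq A(\Gamma^+,\Gamma)$. The two operators commute by Lemma~\ref{loc}(i).

By (\ref{vac}) there are multiples $\xi$ of $\Omega_{\Gamma^-}$ and $\eta$ of $\Omega^{\Gamma^+}$ with $B_\infty\xi=\Omega=B_0^*\eta$. Then $B_0\xi\doteq\Omega_\Gamma$ and $B_\infty^*\eta\doteq\Omega^\Gamma$, while
\[
\ip{B_\infty^*\eta}{B_0\xi}=\ip{B_0^*\eta}{B_\infty\xi}=1 .
\]
Therefore $|\zeta|\le\|B_0\|\,\|\eta\|\,\|B_\infty\|\,\|\xi\|$. Changing $a$ conjugates $\Gamma^+$ by a dilation, which fixes $\Omega$. So $\|B_0\|\,\|\eta\|$ is independent of $a$. In the same way $\|B_\infty\|\,\|\xi\|$ is independent of $b$. \qed

\subsection*{Proof of Proposition~\ref{indep}}

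By Lemma~\ref{loc}(ii) the hypothesis reads
\[
\sum_{\lambda,i}\ip{U(g)\eta_{\lambda i}}{\pi(x)\xi_{\lambda i}}=0 .
\]
Here $g$ is a fixed diffeomorphism, the $\eta_{\lambda i}\in\Hi_\lambda$ are linearly independent finite energy vectors for each $\lambda$, and $\xi_{\lambda i}=0$ only if $v_{\lambda i}=0$. Take $x=yw$ with $y\in\B(a,b)$, where $w$ is $1$ or, in the second case, an odd unitary of $\F(a,b)$.

The Reeh--Schlieder theorem holds for finite energy vectors. Applied to $\bigoplus\eta_{\lambda i}$ and transported by $U(g)$, it shows that the closure of $\{\bigoplus\lambda(y)U(g)\eta_{\lambda i}:y\in\B(a,b)\}$ is invariant under the whole net. The sectors are irreducible and inequivalent, so this closure is all of $\bigoplus_{\lambda,i}\Hi_\lambda$. Hence the $\Hi_\lambda$--component of $\pi(w)\xi_{\lambda i}$ vanishes for each choice of $w$, and $\xi_{\lambda i}=0$. \qed

\subsection*{Proof of Proposition~\ref{ends}}

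Let $D_t$ be the dilation by $e^{2\pi t}$. Extend $g_L$ from a neighbourhood of $[-d-2,d+2]$ to a diffeomorphism $g$ of $S$. Then $g=D_{-L}k_1=D_Lk_2$, where $k_j$ is trivial near $\bar E_j$. Since $\psi_j$ intertwines the implementers of $k_j$, we find, up to a phase independent of $x$ and $\psi_j$,
\[
\omega\big(x\,g_L(\psi_2^*\psi_1)\big)=\ip{U(D_L)\psi_2\Omega}{\lambda(x)\,U(D_{-L})\psi_1\Omega}.
\]

Choose a curve $\Gamma_1\le S$ which coincides with $S$ near $\bar E_1$ and has its interior in $|u|<e^{-2\pi d}$. Choose $\Gamma_2\ge S$ which coincides with $S$ near $\bar E_2$ and has its exterior in $|u|>e^{2\pi d}$. Put $\xi_1=\Omega_{\Gamma_1}$ and $\xi_2=\Omega^{\Gamma_2}$. These vectors are images of $\Omega$ under diffeomorphisms, so they are cyclic for every local algebra. By (\ref{vac}) and Lemma~\ref{loc}(i),
\[
U(D_{-L})\psi_1\Omega\doteq A(S,D_{-L}\Gamma_1)\,\psi_1\xi_1,\qquad
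U(D_L)\psi_2\Omega\doteq A(D_L\Gamma_2,S)^*\,\psi_2\xi_2 .
\]
Let $\Gamma^+$ be the curve used in the definition of $\Gamma_{-L,L}$. By (\ref{move}) we move $\lambda(x)$ from $S$ up to $\Gamma^+$, and then down to $\Gamma_{-L,L}$. All three curves lie between $D_{-L}\Gamma_1$ and $D_L\Gamma_2$. Cutting along $O_{-L}$ and $O_L$ gives the asserted formula, with
\[
A_1=A(O_0,\Gamma_1),\qquad A_2=A(\Gamma_2,O_0)^*,
\]
and with some scalar $\kappa_L$ whose modulus does not depend on $\lambda$.

By (\ref{vac}) we may normalize $A_j$ so that $A_j\xi_j=\Omega$ in the vacuum sector. Taking $x=\psi_j=1$ there gives $\kappa_L=1$, so $|\kappa_L|=1$ in general. Finally, by Lemma~\ref{loc}(ii), $A_j^*$ acts on $V_\lambda$ as a nonzero multiple of an isometry. Hence $P_\lambda A_j$ maps onto $V_\lambda$. \qed

\subsection*{Proof of Theorem~\ref{exist}}

Call a function \emph{regular} if it is continuous on $\R+i[0,1]$, holomorphic in the interior, and of at most exponential growth.

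\begin{lem}\label{strip}
If a regular function is bounded by $Me^{k|t|}$ on both boundary lines, then it is bounded by $C_kMe^{k|\re z|}$ on the strip. If a sequence of regular functions satisfies such a bound with fixed $M,k$, and its boundary values converge pointwise to continuous functions, then these limits are the boundary values of a regular function.
\end{lem}

\begin{proof}
Divide by $(\cosh z)^k$, whose modulus is comparable to $e^{k|\re z|}$ on the strip. The first assertion is then the Phragm\'en--Lindel\"of theorem. The quotients are the Poisson integrals of their boundary values, so the second follows by dominated convergence.
\end{proof}

The next lemma applies to all sectors, admissible or not.

\begin{lem}\label{kms}
Let $\lambda$ be a sector with exponent $\nu$, and let $u,v\in V_\lambda$. Put $\varphi(x)=\ip u{Z(x)v}$ for even $x$, and $\varphi(x)=0$ for odd $x$. Then $\varphi$ satisfies Definition~\ref{def}(ii), with $\gamma^\nu$ in place of $\gamma$ and with regular functions $F_{x,y}$.
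\end{lem}

\begin{proof}
Write $h=h_\lambda$. Take $\psi_j$ as in Proposition~\ref{ends} and put $b=\psi_2^*\psi_1$, regarded as an even element of $\FF$. We claim that
\begin{equation}\label{sign}
by=\gamma^\nu(y)\,b\qquad\text{for }y\in\F(-d-1,d+1).
\end{equation}
Indeed, $\psi_j$ extends to an intertwiner $\tilde\psi_j$ of $\F(E_j')$ between the vacuum representation of $\F$ and $\Pi_\lambda$, by $\tilde\psi_jw\xi=\Pi_\lambda(w)\psi_j\xi$ for $\xi\in\Hi_0$ and an odd unitary $w\in\F(E_j')$. Choose the lifts of $E_1'$ and $E_2'$ so that they agree over the complement of $[-d-2,d+2]$. Then $\tilde\psi_2^*\tilde\psi_1=b$, since both sides commute with the algebra of that complement and agree on $\Omega$. Over the gap between $E_1$ and $E_2$ the two lifts differ by one turn, which gives (\ref{sign}).

Define
\[
\varphi_L(x)=\kappa_L^{-1}e^{4\pi hL}\,\omega(x\,g_L(b)).
\]
This vanishes on odd elements. By Propositions~\ref{Z} and \ref{ends}, $\varphi_L\to\varphi$ pointwise as $L\to\infty$, where
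\[
u=P_\lambda A_2\psi_2\xi_2,\qquad v=P_\lambda A_1\psi_1\xi_1 .
\]
Moreover $\|\varphi_L|_{\F(-T,T)}\|\le Ce^{4\pi hT}$ uniformly in $L$. For $T\le L-d$ this follows from the same propositions, and for $T>L-d$ it is trivial.

Let $F_L$ be $\kappa_L^{-1}e^{4\pi hL}$ times the KMS--function of the state $\omega$ for the pair $x\,g_L(b)$, $\gamma^\nu(y)$. It is regular, and
\[
F_L(t+i)=\varphi_L(\alpha_t(\gamma^\nu y)x)=\varphi_L(\alpha_t(y)\gamma^\nu(x)).
\]
By (\ref{sign}), $F_L(t)=\varphi_L(x\alpha_t(y))$ as long as $\alpha_t(y)\in\F(-L,L)$. For all other $t$ we have $L\le|t|+C$, and $|F_L(t)|\le Ce^{4\pi hL}$. So both boundary values are bounded by $Ce^{4\pi h|t|}$ uniformly in $L$, and Lemma~\ref{strip} proves the assertion for these $u,v$.

The local algebras are type III factors, so each $\psi_j$ may be taken as a fixed unitary intertwiner times an arbitrary element of $\B(E_j)$. Hence the vectors $u,v$ obtained above are dense in $V_\lambda$. Proposition~\ref{Z}(i) and a second application of Lemma~\ref{strip} complete the proof.
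\end{proof}

Now let $\lambda$ be admissible. Normality, the norm bound and $\varphi_K(1)=\Tr K$ follow from Proposition~\ref{Z}. Injectivity follows from Proposition~\ref{indep}, and condition (ii) from Lemma~\ref{kms}.

Since $H\ge2\pi h_\lambda$ on the whole space of $\Pi_\lambda$, equation (\ref{two}) shows that $\varphi_K(\alpha_t(y)x)$ is bounded as $t\to+\infty$. By graded locality and the $\alpha$--invariance of $\varphi_K$, both boundary values of $F_{x,y}$ are then bounded on $\R$. So $F_{x,y}$ is bounded, by Lemma~\ref{strip}. \qed

\subsection*{Proof of Theorem~\ref{class}}

Only surjectivity remains to be shown. The main step is the following proposition, which concerns the even subnet. Let $Q^N$ be the spectral projection of $H$ for $[0,N]$.

\begin{pro}\label{finite}
Assume {\rm(R)} and let $\varphi\in\K(\B)$. There is an $N$ such that $\varphi(x)=0$ for every local $x$ with $Q^NZ(x)Q^N=0$ in all sectors.
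\end{pro}

We prepare the proof by three lemmas. The first says that insertions far to the left and right have a limit.

\begin{lem}\label{three}
Let $\varphi\in\K(\B)$ and let $x$ be local. As $L\to\infty$, the numbers $\varphi(\alpha_{-L}(a_1)\,x\,\alpha_L(a_2))$ stay bounded and converge, uniformly for $a_j$ in the unit ball of $\B(E_j)$.
\end{lem}

\begin{proof}
Choose $T_0$ such that $x,a_1,a_2\in\B(-T_0,T_0)$. Let $a$ be $a_1$ or $a_2$, let $y$ be localized to the left of $T$, and put $t_0=T+T_0+1$. By locality the two boundary values of $F_{y,a}$ agree for $t>t_0-1$. So $F_{y,a}$ is a holomorphic function of $e^{-2\pi z}$ for $\re z>t_0-1$. Its singularity at the origin is removable, by Definition~\ref{def}(iii). Let $M$ be the maximum of $|F_{y,a}|$ on $\re z=t_0$. The Schwarz lemma gives
\begin{equation}\label{schwarz}
|F_{y,a}(t)|\le M,\qquad|F_{y,a}(t)-F_{y,a}(+\infty)|\le2Me^{-2\pi(t-t_0)},\qquad t\ge t_0 .
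\end{equation}
The analogous statements hold for $t\to-\infty$.

If $y\in\B(-T,T)$, then Definition~\ref{def}(i) and Lemma~\ref{strip} give $M\le Ce^{k'T}\|y\|$ for some $k'$. Hence
\begin{equation}\label{unif}
|\varphi(y\alpha_t(a))|+|\varphi(\alpha_t(a)y)|\le Ce^{k'T}\|y\|\qquad\text{for all real }t.
\end{equation}

Now take $y=\alpha_{-s}(a_1)x$ with $s\ge0$, and $a=a_2$. The boundary values of $F_{y,a}$ are $\varphi(\alpha_{-s}(a_1)x\alpha_t(a_2))$ and $\varphi(\alpha_t(a_2)\alpha_{-s}(a_1)x)$. Both are bounded by $Ce^{k''|t|}$ uniformly in $s$. For $s\le|t|+2T_0$ this is Definition~\ref{def}(i). For larger $s$ we commute $\alpha_{-s}(a_1)$ to the front and use (\ref{unif}).

So (\ref{schwarz}) holds with $T=T_0$ and with $M$ independent of $s$. Put $f(s,t)=\varphi(\alpha_{-s}(a_1)x\alpha_t(a_2))$. We have shown that $f$ is bounded for large $s,t$ and that
\[
|f(s,t)-f(s,t')|\le Ce^{-2\pi t},\qquad t'\ge t\ge t_0,
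\]
uniformly in $s$. The same argument applies with the two variables exchanged. Hence $f(L,L)$ is uniformly Cauchy.
\end{proof}

Put $E=E_1\cup E_2$ and $\widehat\B(E)=\B(E')'$. We recall the structure of this algebra from \cite{KLM}. The net $\B$ is split and strongly additive, and it has finitely many sectors. Choose representatives $\rho_\lambda$ localized in $E_2$, with $\rho_0=\id$. There are isometries $R_\lambda\in\widehat\B(E)$, with $R_0=1$, such that
\[
R_\lambda a=\rho_\lambda(a)R_\lambda,\qquad a\in\B(E_2),
\]
and every $b\in\widehat\B(E)$ has a unique expansion
\[
b=\sum_\lambda b_\lambda R_\lambda,\qquad b_\lambda\in\B(E)\cong\B(E_1)\,\bar\otimes\,\B(E_2).
\]
The maps $b\mapsto b_\lambda$ are normal and completely bounded, and $\mathcal E(b)=b_0$ is a conditional expectation.

\begin{lem}\label{decay}
There are normal functionals $\varepsilon_j$ on $\B(E_j)$ with $\varepsilon_j(1)=1$ such that, with $\varepsilon=(\varepsilon_1\otimes\varepsilon_2)\circ\mathcal E$, the following holds for every $N>0$. The estimates are for $b\in\widehat\B(E)$ and large $L$, with $C$ independent of $b$ and $L$.
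\begin{itemize}
\item[(i)] If $Q^NZ(x)Q^N=0$ in all sectors, then $|\omega(x\,g_L(b))|\le Ce^{-NL}\|b\|$.
\item[(ii)] There is a local $y$ with $|\omega(y\,g_L(b))-\varepsilon(b)|\le Ce^{-NL}\|b\|$.
\end{itemize}
\end{lem}

\begin{proof}
Let $a_j\in\B(E_j)$. Realize the sector $\lambda$ as $\rho_\lambda$. Then $a_1a_2R_\lambda=\psi_2^*\psi_1$ with $\psi_2=a_2^*$ and $\psi_1=a_1R_\lambda$. By strong additivity these have the intertwining properties required in Proposition~\ref{ends}. Thus
\[
\omega\big(x\,g_L(a_1a_2R_\lambda)\big)=\kappa_L\ip{\xi_2}{a_2A_2^*\,Y\,A_1a_1R_\lambda\xi_1},\qquad Y=Z_{-L,L}(x).
\]
For $Y$ of rank one, the right side is a product of normal functionals of $a_1$ and $a_2$. So for $Y$ of trace class it extends to a normal functional on $\B(E_1)\bar\otimes\B(E_2)$ of norm at most $C\|Y\|_1$. By normality the identity holds with $a_1a_2$ replaced by any $b_\lambda$.

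For fixed large $a$ we have $Y=e^{-(L-a)H}Z_{-a,a}(x)e^{-(L-a)H}$. The trace class condition gives
\[
\|Y-Q^NYQ^N\|_1\le Ce^{-NL}.
\]
This proves (i).

There are only finitely many independent matrix elements of $Q^NZ(\cdot)Q^N$ in all sectors together, and by Proposition~\ref{indep} they can be prescribed freely. Choose $y$ so that $Q^NZ(y)Q^N$ is the projection onto $\Omega$ in the vacuum sector and $0$ in all others. Then (ii) follows, with $\varepsilon_1(a)=\ip\Omega{A_1a\xi_1}$ and $\varepsilon_2(a)=\ip{\xi_2}{aA_2^*\Omega}$.
\end{proof}

Let $\M(I)=\B(I)\bar\otimes\B(I)$, with the diagonal action of diffeomorphisms, and let $\theta$ be the flip. By the commutation theorem, $\widehat\M(E):=\M(E')'=\widehat\B(E)\bar\otimes\widehat\B(E)$.

\begin{lem}\label{flip}
There are a unitary $W\in\M(-d-2,d+2)$ and a number $t_*>0$ with the following properties for $|t|\le t_*$.
\begin{itemize}
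\item[(i)] $Wm=\theta(m)W$ for $m\in\M(-d-1,d+1)$.
\item[(ii)] $\alpha_t(g_L(W))=g_L(\alpha_t(W))$.
\item[(iii)] $c_t=W^*\alpha_t(W)$ and $c_t'=\alpha_t(W)W^*$ belong to $\widehat\M(E)$.
\item[(iv)] $(\id\otimes\varepsilon)(c'_t)=a_1(t)a_2(t)$, with $a_j(t)\in\B(E_j)$ bounded uniformly in $t$.
\end{itemize}
\end{lem}

\begin{proof}
\emph{Construction of $W$.} We use the soliton of \cite{LX}. Cut $S$ at a point of the negative axis. Identify $S$ with the unit circle so that the cut is at $-1$, and let $f_\pm(z)=\pm\sqrt z$. By the split property,
\[
\tau(a\otimes b)=f_+(a)f_-(b)
\]
defines a normal representation on $\Hi_0$ of $\M(I)$, for every $I$ whose closure avoids the cut.

Choose intervals $I_j$ with $\bar I_j\subset E_j$. Continuing the branches from the left of $I_j$ through the cut gives a normal representation $\tau_j$ of $\M(I_j')$. It equals $\tau$ to the left of $I_j$ and $\tau\circ\theta$ to its right. As $\M(I_j')$ is a type III factor, there is a unitary $X_j:\Hi_0\otimes\Hi_0\to\Hi_0$ with $X_jm=\tau_j(m)X_j$ for $m\in\M(I_j')$. Put
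\[
\beta_j=\Ad X_j^*\circ\tau,\qquad W=X_2^*X_1 .
\]
Then $\beta_j=\id$ to the left of $I_j$ and $\beta_j=\theta$ to its right. By Haag duality $\beta_j$ maps $\M(I)$ into itself if $I\supset I_j$.

The representations $\tau_1,\tau_2$ agree outside the convex hull of $I_1\cup I_2$, so $W$ is localized in this hull. From $W\beta_1(m)=\beta_2(m)W$ we see that $W$ implements $\theta$ on the gap between $I_1$ and $I_2$, which gives (i). We also get
\begin{equation}\label{beta}
W^*mW=\beta_1(m)\quad(m\in\M(E_1)),\qquad WmW^*=\beta_2(\theta m)\quad(m\in\M(E_2)).
\end{equation}

\emph{Proof of (ii) and (iii).} A diffeomorphism $k$ supported in the gap is implemented by the flip--invariant operator $U(k)\otimes U(k)$, so it fixes $W$. For small $t$ this applies to $k=\alpha_{-t}g_L^{-1}\alpha_tg_L$, and (ii) follows.

Also for small $t$, the translation $\alpha_t$ agrees near the hull with a product $k_2k_1k_0$. Here $k_0$ is supported in the gap, and $k_j$ is supported in $E_j$ for $j=1,2$. With (\ref{beta}) this gives
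\[
\alpha_t(W)=u_2Wu_1,\qquad u_j\in\M(E_j)\ \text{unitary}.
\]
Both $W$ and $\alpha_t(W)$ therefore lie in $\M(-d-2,d+2)$ and satisfy (i). This proves (iii).

\emph{Proof of (iv).} We have $c_t'=u_2p$ with $p=Wu_1W^*$. By (\ref{beta}), $p$ commutes with $\beta_2(\M(E_2))\subset\M(E_2)$. So does
\[
(\id\otimes\mathcal E)(p)=\sum_\lambda p_\lambda\,(R_\lambda\otimes1),\qquad p_\lambda\in\M(E_1)\bar\otimes\M(E_2).
\]
By uniqueness of the expansion, every slice $q\in\M(E_2)$ of $p_\lambda$ satisfies
\begin{equation}\label{hom}
\beta_2(m)\,q=q\,(\rho_\lambda\otimes\id)(\beta_2(m))
\end{equation}
for $m\in\M(E_2)$. Equation (\ref{hom}) is trivially true for $m$ localized to the left or to the right of $E_2$. By strong additivity it holds for all $m$ localized away from the cut.

We claim that $q=0$ if $\lambda\ne0$, and that $q$ is a scalar if $\lambda=0$. Write $\rho_\lambda=\Ad w\circ\rho$, with $\rho$ localized to the right of $\bar E_2$ and $w=1$ if $\lambda=0$. Then
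\[
(\rho\otimes\id)\circ\beta_2=\beta_2\circ(\id\otimes\rho).
\]
So $X_2\,q\,(w\otimes1)X_2^*$ intertwines $\tau\circ(\id\otimes\rho)$ with $\tau$. Now $\tau\circ(\id\otimes\rho)=\rho'\circ\tau$, where $\rho'$ is the image of $\rho$ under $f_-$, again of class $\lambda$. The range of $\tau$ contains $\B(I)$ for every $I$ whose closure avoids $\pm i$. By strong additivity our operator intertwines $\rho'$ with the vacuum representation, and the claim follows.

Thus $(\id\otimes\mathcal E)(p)=p_0\in\M(E_1)$, and $(\id\otimes\mathcal E)(c_t')=u_2p_0$. This gives (iv), with $a_1(t)=(\id\otimes\varepsilon_1)(p_0)$ and $a_2(t)=(\id\otimes\varepsilon_2)(u_2)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{finite}]
Let $k$ be the exponent of $\varphi$ in Definition~\ref{def}(i). The functional $\Phi=\varphi\otimes\omega$ is normal on each $\M(I)$ and obeys the same bound. For algebraic tensors it satisfies the KMS--condition with regular functions. By Kaplansky's density theorem and Lemma~\ref{strip}, it does so for all elements of the algebras $\M(I)$.

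Let $N>k$, to be fixed below. Take $x$ as in the statement and $y$ as in Lemma~\ref{decay}(ii). Put $W_L=g_L(W)$, and let $F_L$ be the KMS--function of $\Phi$ for the pair $(y\otimes x)W_L^*$, $W_L$. In what follows $C$ may depend on $x$, $y$ and $N$, but not on $L$. By Lemma~\ref{strip},
\begin{equation}\label{side}
|F_L(z)|\le Ce^{kL}\qquad\text{for }|\re z|\le t_* .
\end{equation}

\emph{The lower edge.} Let $|t|\le t_*$. By Lemma~\ref{flip},
\[
F_L(t)=\Phi\big((y\otimes x)\,g_L(c_t)\big)=\omega(x\,g_L(b)).
\]
Here $b\in\widehat\B(E)$ is obtained by applying $\varphi(y\,g_L(\cdot))$ to the first tensor factor of $c_t$. Since $\|b\|\le Ce^{kL}$, Lemma~\ref{decay}(i) gives
\begin{equation}\label{bottom}
|F_L(t)|\le Ce^{(k-N)L}.
\end{equation}

\emph{The upper edge.} Here the flip exchanges the roles of $x$ and $y$. For large $L$,
\[
F_L(t+i)=\Phi\big(\alpha_t(W_L)(y\otimes x)W_L^*\big)=\Phi\big((x\otimes y)\,g_L(c'_t)\big).
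\]
We slice the first factor as before and use Lemmas~\ref{decay}(ii) and \ref{flip}(iv). This gives
\[
F_L(t+i)=G_L(t)+O(e^{(k-N)L}),\qquad G_L(t)=\varphi\big(\alpha_{-L}(a_1(t))\,x\,\alpha_L(a_2(t))\big).
\]
Each $G_L$ is continuous, because $t\mapsto c_t'$ is $\sigma$--weakly continuous. Also $G_L(0)=\varphi(x)$, because $c_0'=1$. By Lemma~\ref{three} the functions $G_L$ are uniformly bounded and converge uniformly on $[-t_*,t_*]$. So $F_L(t+i)$ is uniformly bounded and converges uniformly to a continuous function $G$ with $G(0)=\varphi(x)$.

\emph{Comparison of the edges.} In the rectangle $(-t_*,t_*)+i(0,1)$, let $m_0$ be the harmonic measure of the lower side and $m_1$ that of the two vertical sides. By (\ref{side}), (\ref{bottom}) and the bound on the upper side,
\[
\log|F_L|\le C+L\big(k\,m_1+(k-N)\,m_0\big).
\]
Both harmonic measures vanish on the upper side and extend across it by reflection. By Hopf's lemma the normal derivative of $m_0$ is nonzero there. Hence $m_1\le Mm_0$ on the half disc $|z-i|\le r_*:=\frac12\min(t_*,1)$, with $M$ depending only on $t_*$.

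Now fix $N=k(M+1)+1$. Then $|F_L|\le Ce^{-Lm_0}$ on the half disc. Let $0<r\le r_*$. By Cauchy's theorem, $\int_{-r}^rF_L(t+i)\,dt$ equals the integral of $F_L$ over the lower semicircle of radius $r$ about $i$. The latter tends to zero by dominated convergence. Therefore $\int_{-r}^rG=0$ for all small $r$, and $\varphi(x)=G(0)=0$.
\end{proof}

We can now finish the proof of the theorem. Let $\varphi\in\K(\F)$. It vanishes on odd elements, and its restriction to the even ones belongs to $\K(\B)$. By Proposition~\ref{finite} this restriction vanishes on the common kernel of finitely many functionals, so it is a linear combination of them. Thus
\[
\varphi(x)=\sum_\lambda\Tr(K_\lambda Z(x))\qquad\text{for even }x,
\]
with $K_\lambda=Q^NK_\lambda Q^N$ acting on $\Hi_\lambda$. By translation invariance and Proposition~\ref{indep}, each $K_\lambda$ commutes with $H$. Three restrictions remain to be derived.

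\emph{$K_\lambda$ is supported on $V_\lambda$.} Let $n$ be the largest integer such that some $K_\lambda$ has a nonzero block $\sum_i|v_{\lambda i}\rangle\langle u_{\lambda i}|$ at $L_0=h_\lambda+n$. We take the $u_{\lambda i}$ linearly independent. Suppose that $n>0$. By (\ref{two}), for even $x,y$,
\[
\varphi(\alpha_t(y)x)=e^{2\pi nt}\sum_{\lambda,i}\ip{u_{\lambda i}}{Z(y)P_\lambda Z(x)v_{\lambda i}}+O(e^{2\pi(n-1)t}).
\]
Polynomial boundedness forces the sum to vanish. Proposition~\ref{indep}, applied in $y$, gives $P_\lambda Z(x)v_{\lambda i}=0$ for all $x$. Applied in $x$, it gives $v_{\lambda i}=0$, a contradiction. This completes the proof if $\gamma=\id$.

\emph{Only Ramond sectors occur.} Split $\varphi=\varphi_R+\varphi_{NS}$ according to the type of $\lambda$, both parts vanishing on odd elements. By Lemma~\ref{kms}, $\varphi_R$ satisfies the graded KMS--condition and $\varphi_{NS}$ the ungraded one. Hence $\varphi_{NS}=\varphi-\varphi_R$ satisfies both. A regular function is determined by its values on $\R$. Evaluating at $i$ we get $\varphi_{NS}(yx)=-\varphi_{NS}(yx)$ for odd $x,y$. Every even element is a product of two odd ones, so $\varphi_{NS}=0$.

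\emph{Only admissible sectors occur.} Let $n$ be the largest of the integers $h_\lambda-h_{\sigma\lambda}$ with $K_\lambda\ne0$, and suppose that $n>0$. Apply (\ref{two}) in $\Pi_\lambda$ to odd $x,y$. The leading term of $\varphi(\alpha_t(y)x)$ is $e^{2\pi nt}\sum\Tr(K_\lambda Z(y)P_{\sigma\lambda}Z(x))$, summed over the sectors attaining $n$. As before this sum must vanish, and two applications of the second part of Proposition~\ref{indep} give $K_\lambda=0$ for these sectors. This contradiction completes the proof. \qed

\subsection*{Proof of Theorem~\ref{susy}}

We first show that, in a Ramond representation and as forms on finite energy vectors,
\begin{equation}\label{ward}
Z(\delta x)=\varkappa\,\big(G_0Z(x)-Z(\gamma x)G_0\big),\qquad x\in\dom\delta,
\end{equation}
where $\varkappa\ne0$ does not depend on the representation.

Let $\Gamma$ be a curve separating $0$ from $\infty$, parametrized by the angle $\vartheta$. The function $2\pi\Gamma/\partial_\vartheta\Gamma$ has winding number zero. So it has a periodic square root $f_\Gamma$, which is the pullback of $f_0$. Along a framing we choose the root continuously. Then
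\[
\partial_sf_{\Gamma_s}=X_s\,\partial_\vartheta f_{\Gamma_s}-\tfrac12(\partial_\vartheta X_s)f_{\Gamma_s}.
\]
By the commutation relations this says $\partial_sG(f_{\Gamma_s})=-[T(X_s),G(f_{\Gamma_s})]$ on smooth vectors. Hence $A(\Gamma',\Gamma_s)\,G(f_{\Gamma_s})\,A(\Gamma_s,\Gamma)$ has vanishing derivative in $s$, and
\begin{equation}\label{Gint}
A(\Gamma',\Gamma)\,G(f_\Gamma)=G(f_{\Gamma'})\,A(\Gamma',\Gamma).
\end{equation}
On a round circle $f_\Gamma$ is constant, so $G(f_{O_a})=\varkappa G_0$. Comparing (\ref{Gint}) with $A(O_b,O_a)\doteq e^{-(b-a)H}$ shows that continuation through $\Gamma_{a,b}$ to $O_b$ returns the same constant $\varkappa$.

Let $x\in\dom\delta\cap\F(I)$ with $I\subset(a+d,b-d)$, and take $\Gamma=\Gamma_{a,b}$. Choose the sign of the root so that $f_\Gamma=f_0$ near $\bar I$. The defining relation of $\delta(x)$ can be written in terms of the resolvent of $G(f)$, so by local normality it holds in $\pi$. The field $G(f_\Gamma-f)$ is smeared away from $\bar I$, and its graded commutator with $\pi(x)$ vanishes on smooth vectors. Thus
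\[
\pi(\delta x)=G(f_\Gamma)\pi(x)-\pi(\gamma x)G(f_\Gamma)
\]
as forms on smooth vectors. Inserting this into the definition of $Z_{a,b}$ and using (\ref{Gint}) on both sides gives (\ref{ward}).

(i) If $h_\lambda=c/24$, then $\lambda$ is admissible because $L_0\ge c/24$ in $\Pi_\lambda$. Moreover $G_0V_\lambda=0$, so $\varphi_K\circ\delta=0$ by (\ref{ward}).

(ii) Let $\Lambda$ be the set of admissible sectors with $h_\lambda>c/24$. For $\lambda\in\Lambda$ the operator $G_0$ is injective on $V_\lambda$ and reverses the grading. So $h_{\sigma\lambda}=h_\lambda$, the set $\Lambda$ is stable under $\sigma$, and $G_0$ exchanges $V_\lambda$ and $V_{\sigma\lambda}$ bijectively.

By Proposition~\ref{indep}, the normal map $x\mapsto(P_\lambda Z(x)P_{\sigma\lambda})_{\lambda\in\Lambda}$ sends the odd part of $\F(I)$ onto $\bigoplus_{\lambda\in\Lambda}\operatorname{Hom}(V_{\sigma\lambda},V_\lambda)$. This space is finite dimensional, so the dense subspace of odd elements of $\dom\delta\cap\F(I)$ is also mapped onto it. Choose such an $x$ for which every block equals $\frac12G_0^{-1}$. Since $\Pi_{\sigma\lambda}$ is $\Pi_\lambda$ with the summands exchanged, $P_{\sigma\lambda}Z(x)P_\lambda=\frac12G_0^{-1}$ as well. By (\ref{ward}) and (i),
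\[
0=\varphi(\delta x)=\varkappa\sum_{\lambda\in\Lambda}\Tr K_\lambda .
\]
As $\varphi(1)=\sum_\lambda\Tr K_\lambda$, the assertion follows. \qed

\end{document}
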